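# A short proof of the semigroup formula for total variation on convex domains of Wiener space

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lunardi, Miranda and Pallara proved that the total variation of a BV function on an open convex subset of Wiener space is the short-time limit of the $L^1$ norm of the gradient of the Neumann Ornstein–Uhlenbeck semigroup. We give a short proof that requires no smooth approximation of the domain, no boundary regularity and no boundary integrals. A separate final section removes their hypothesis that the variation does not charge the boundary, and extends the formula to every square-integrable function on the domain.

## 1. Introduction

### Setting and results

Let $(X,\|\cdot\|)$ be a separable Banach space with a centred nondegenerate Gaussian measure $\gamma$. Let $(H,\langle\cdot,\cdot\rangle,|\cdot|)$ be its Cameron–Martin space and $\nabla$ the gradient along $H$. Fix an orthonormal basis $(h_i)$ of $H$ whose coordinate functionals $\hat h_i$ belong to $X^*$. Function spaces refer to $\gamma$ unless another measure is shown.

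Let $\mathcal F$ be the space of functions $F(\ell_1,\dots,\ell_k)$ with $F\in C_b^\infty(\mathbb R^k)$ and $\ell_j\in X^*$. A *field* is a finite sum $\varphi=\sum\varphi_ih_i$ with bounded Borel coefficients. For a Lipschitz field put
$$\operatorname{div}\varphi=\sum_i(\partial_{h_i}\varphi_i-\hat h_i\varphi_i)\in L^2(X).$$
A function $u\in L^2(X)$ belongs to $BV(X)$ if there is an $H$-valued Borel measure $Du$, with finite total variation $|Du|$, such that
$$\int_X u\operatorname{div}\varphi\,d\gamma=-\int_X\langle\varphi,dDu\rangle \tag{1}$$
for all fields with coefficients in $\mathcal F$.

Throughout, $\Omega\subset X$ is nonempty, open and convex. As in [LMP], $W=W^{1,2}(\Omega)$ is the domain of the closure in $L^2(\Omega)$ of the gradient on Lipschitz functions. Let $L\le0$ be the self-adjoint operator associated with the form $\int_\Omega\langle\nabla f,\nabla g\rangle\,d\gamma$ on $W$, and let $T_t=e^{tL}$. Functions on $X$ are restricted to $\Omega$ without change of notation. Write
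$$N(f)=\int_\Omega|\nabla f|\,d\gamma .$$
This is a continuous seminorm on $W$.

**Theorem 1.** *Let $u\in BV(X)\cap L^2(X)$. Then*
$$N(T_tu)\le e^{-t}|Du|(\overline\Omega)\quad(t>0),\qquad |Du|(\Omega)\le\liminf_{t\downarrow0}N(T_tu).$$
*In particular, if $|Du|(\partial\Omega)=0$, then $N(T_tu)\le|Du|(\Omega)$ for all $t>0$, and $N(T_tu)\to|Du|(\Omega)$ as $t\downarrow0$.*

The last sentence is the main theorem of [LMP]. Sections 2 and 3 contain the complete proof.

To state the stronger result, let $d(x)=\operatorname{dist}(x,X\setminus\Omega)$, with $d\equiv\infty$ if $\Omega=X$. Let $\mathcal T$ be the set of Lipschitz fields with $|\varphi|\le1$ that vanish on $\{d<\delta\}$ for some $\delta>0$. The intrinsic variation of $u\in L^2(\Omega)$ (cf. [AMM]) is
$$V(u)=\sup_{\varphi\in\mathcal T}\int_\Omega u\operatorname{div}\varphi\,d\gamma\in[0,\infty].$$

**Theorem 2.** *For every $u\in L^2(\Omega)$, the quantity $e^tN(T_tu)$ increases to $V(u)$ as $t\downarrow0$. If $u\in BV(X)\cap L^2(X)$, then $V(u)=|Du|(\Omega)$. Thus the hypothesis $|Du|(\partial\Omega)=0$ is unnecessary.*

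### Previous work

For $\Omega=X$, the formula comes from the work of Fukushima and Hino [FH]; see also [AMMP].

The proof in [LMP] constructs smooth cylindrical convex domains approximating $\Omega$. It then uses global second-order regularity for the Neumann problem, a boundary-curvature computation, Meyers–Serrin and cylindrical approximations of $u$, and convergence of complex resolvents.

Cappa [C] proved the pointwise estimate $|\nabla T_tf|\le e^{-t}T_t|\nabla f|$, which implies Proposition 4 below. That proof relies on the domain approximation and semigroup convergence of [LMP], and on gradient estimates for finite-dimensional parabolic Neumann problems.

Angiuli, Ferrari and Pallara [AFP1, AFP2] give gradient estimates and a semigroup characterisation of intrinsic BV functions for weighted Gaussian measures on Hilbert spaces. They penalise with the squared $H$-distance to $\Omega$, and impose additional hypotheses on its second derivative. More abstract approaches to such gradient estimates use the RCD theory of log-concave measures and self-improvement of the Bakry–Émery condition; see [S] and the recent [LC].

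None of these results is used below.

### What is new

The simplification rests on three observations.

1. The indicator $1_\Omega$ can be replaced by an explicit weight $\rho\ge1_\Omega$ built from finitely many half-spaces. This weight is already smooth, log-concave and cylindrical. The only PDE to consider is an elliptic equation on all of $\mathbb R^m$, for which interior regularity suffices.
2. Because $\rho\ge1_\Omega$, the weighted minimiser is an almost minimiser on $\Omega$. One comparison of energies replaces the convergence theory for the approximating semigroups.
3. One identity for the Mehler semigroup supplies both the approximation of BV functions and the integration by parts needed for the lower bound.

To my knowledge, Theorem 2 is also new for arbitrary open convex subsets of Wiener space.

The individual tools are classical. Penalisation for Neumann problems appears in [DPL, AFP1]. Lemma 3 is a resolvent form of the Bakry–Émery computation [BE], using Kato's regularisation of the modulus. Brezis proved an analogous inequality for the Dirichlet Laplacian [BR, Proposition 8.1]. Mehler smoothing comes from the whole-space theory [FH, AMMP]. Section 4 adapts the usual contraction of a convex set towards an interior point; see [Hi] for related Sobolev density results in infinite dimensions.

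### Standard facts

We use interior smoothness of weak solutions of elliptic equations with smooth coefficients and data, together with the following textbook facts. For (A)–(C), see [B, Chapters 2, 3 and 5].

**(A)** The space $H$ is dense in $X$, $\|h\|\le C_0|h|$ on $H$, and translations by $H$ preserve null sets. Put $\pi_nx=\sum_{i\le n}\hat h_i(x)h_i$. Then $\pi_nx$ and $x-\pi_nx$ are independent, and $\pi_nx\to x$ almost everywhere.

**(B)** Lipschitz functions belong to $W^{1,2}(X)$, with gradient given almost everywhere by their directional derivatives, and $\mathcal F$ is dense in $W^{1,2}(X)$. Hence functions in $W^{1,2}(X)$ restrict to $W$, and $\mathcal F$ is dense in $W$. For $f\in W^{1,2}(X)$ and Lipschitz fields $\varphi$,
$$\int_X\langle\nabla f,\varphi\rangle\,d\gamma=-\int_X f\operatorname{div}\varphi\,d\gamma .$$

**(C)** The Mehler semigroup
$$P_sf(x)=\int_X f\big(e^{-s}x+\sqrt{1-e^{-2s}}\,y\big)\,d\gamma(y)$$
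is a symmetric, strongly continuous contraction semigroup on $L^2(X)$ and on $L^2(X;H)$. It preserves $\mathcal F$ and bounded Lipschitz functions. For $s>0$ it maps $L^2(X)$ boundedly into $W^{1,2}(X)$. On $\mathcal F$ it satisfies $\nabla P_s=e^{-s}P_s\nabla$. By (B) and density, it follows that
$$\int_X\langle\nabla P_su,\varphi\rangle\,d\gamma=-e^{-s}\int_X u\operatorname{div}P_s\varphi\,d\gamma \tag{2}$$
for all $u\in L^2(X)$ and Lipschitz fields $\varphi$.

**(D)** If $\nu$ is a finite Borel measure on $X$ and $F\in L^1(\nu;H)$, then $\int|F|\,d\nu$ is the supremum of $\int\langle F,\varphi\rangle\,d\nu$ over Lipschitz fields with $|\varphi|\le1$. To see this, approximate $F/|F|$ in $L^1(|F|\nu;H)$ by Lipschitz fields $\psi$, and take $\varphi=\psi/\max(1,|\psi|)$.

**(E)** Put $J_\lambda=(I-\lambda L)^{-1}$. Since $W=D((I-L)^{1/2})$, the spectral theorem shows that $T_t$ and $J_\lambda$ are bounded from $L^2(\Omega)$ to $W$ for $t,\lambda>0$. It also gives $J_{t/k}^{\,k}f\to T_tf$ in $W$ for every $f\in W$.

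## 2. The semigroup contracts $N$

**Lemma 3.** *Let $U\in C^\infty(\mathbb R^m)$ satisfy $D^2U\ge I$ and $|\nabla U(x)|\le C(1+|x|)$, and put $\mu=e^{-U}dx$. Let $f\in C_b^\infty(\mathbb R^m)$ and $\lambda>0$. Let $z$ minimise*
$$\int\big((z-f)^2+\lambda|\nabla z|^2\big)\,d\mu$$
*over the closure of $C_b^\infty(\mathbb R^m)$ in $W^{1,2}(\mu)$. Then*
$$(1+\lambda)\int|\nabla z|\,d\mu\le\int|\nabla f|\,d\mu .$$

*Proof.* Put $A=\Delta-\nabla U\cdot\nabla$. The Euler–Lagrange equation is $z-\lambda Az=f$, so $z$ is smooth. Differentiating, we find that $w=\nabla z$ satisfies
$$w+\lambda(D^2U)w-\lambda Aw=\nabla f .$$
The function $b=(|w|^2+\varepsilon^2)^{1/2}$ is a smooth convex function of $w$, so the chain rule gives $Ab\ge (w/b)\cdot Aw$. Taking the scalar product of the equation with $w/b$ yields
$$(1+\lambda)\frac{|w|^2}{b}\le|\nabla f|+\lambda Ab .$$

Choose $\chi\in C_c^\infty(\mathbb R^m)$ with $0\le\chi\le1$ and $\chi=1$ on the unit ball, and put $\chi_R(x)=\chi(x/R)$. Integrate the last inequality against $\chi_R\,d\mu$, move $A$ onto $\chi_R$ by parts, and let $\varepsilon\downarrow0$:
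$$(1+\lambda)\int\chi_R|w|\,d\mu\le\int|\nabla f|\,d\mu+\lambda\int|w|\,A\chi_R\,d\mu .$$
By the growth bound on $\nabla U$, the functions $A\chi_R$ are uniformly bounded for $R\ge1$. They vanish on $\{|x|<R\}$. Since $\mu$ is finite, $w\in L^2(\mu)\subset L^1(\mu)$. Letting $R\to\infty$ proves the claim. ∎

**Proposition 4.** *For $f\in W$ and $t>0$, we have $N(T_tf)\le e^{-t}N(f)$.*

*Proof.* It suffices to show that
$$(1+\lambda)N(J_\lambda f)\le N(f)\qquad(f\in\mathcal F,\ \lambda>0). \tag{3}$$
Indeed, (3) extends to $W$ by density. Iteration gives $N(J_{t/k}^{\,k}f)\le(1+t/k)^{-k}N(f)$, and (E) lets us pass to the limit.

*The weights.* First, $\gamma(\partial\Omega)=0$. For $h\in H$, let $B_h=\partial\Omega\cap(\Omega-h)$. Convexity gives $B_h+\tau h\subset\Omega$ for $0<\tau\le1$. The translates $B_h+\tau h$, $0\le\tau\le1$, are therefore pairwise disjoint. One of them must be null, so $B_h$ is null by (A). Since $H$ is dense, countably many $B_h$ cover $\partial\Omega$.

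By Hahn–Banach and separability, $\overline\Omega=\bigcap_{j\ge1}\{\ell_j\le a_j\}$ for some $\ell_j\in X^*$ and $a_j\in\mathbb R$. Fix a smooth convex function $\theta$ with bounded derivative, zero on $(-\infty,0]$ and positive on $(0,\infty)$. Set
$$\rho_n=\exp\Big(-n\sum_{j\le n}\theta(\ell_j-a_j)\Big).$$
Then $1_\Omega\le\rho_n\le1$, and $\rho_n\to1_{\overline\Omega}=1_\Omega$ almost everywhere.

*Comparison of energies.* Fix $f\in\mathcal F$ and put $v=J_\lambda f$. Define
$$E(g)=\int_\Omega\big((g-f)^2+\lambda|\nabla g|^2\big)\,d\gamma ,$$
and let $E_n(g)$ be the same integral taken over $X$ against $\rho_n\gamma$. The weak equation for $v$ gives
$$E(g)-E(v)=\int_\Omega\big((g-v)^2+\lambda|\nabla(g-v)|^2\big)\,d\gamma\qquad(g\in W). \tag{4}$$
Given $\delta>0$, choose $g\in\mathcal F$ with $E(g)<E(v)+\delta$. By dominated convergence, we can then choose $n$ such that
$$E_n(g)<E(v)+\delta,\qquad\int_X|\nabla f|\,\rho_n\,d\gamma<N(f)+\delta .$$

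The functions $f,g,\rho_n$ depend on finitely many elements of $X^*$. Orthonormalising these in $L^2(X)$ gives a linear map $p:X\to\mathbb R^m$ through which all three factor. The image of $\gamma$ under $p$ is the standard Gaussian measure, and $|\nabla(G\circ p)|=|\nabla G|\circ p$ for smooth $G$. The image $\mu$ of $\rho_n\gamma$ thus satisfies the hypotheses of Lemma 3.

Let $z_\delta$ be the minimiser from that lemma, composed with $p$. Since $1_\Omega\le\rho_n$, composition with $p$ is a contraction from the $W^{1,2}(\mu)$ norm to the $W$ norm. Hence $z_\delta\in W$, and
$$E(z_\delta)\le E_n(z_\delta)\le E_n(g)<E(v)+\delta .$$
Lemma 3 gives
$$(1+\lambda)N(z_\delta)\le(1+\lambda)\int_X|\nabla z_\delta|\,\rho_n\,d\gamma<N(f)+\delta .$$
By (4), the first of these estimates implies $z_\delta\to v$ in $W$ as $\delta\downarrow0$. The second then gives (3). ∎

## 3. Proof of Theorem 1

Let $u\in BV(X)\cap L^2(X)$. By (1) and (2),
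$$\int_X\langle\nabla P_su,\varphi\rangle\,d\gamma=e^{-s}\int_X\langle P_s\varphi,dDu\rangle \tag{5}$$
for fields with coefficients in $\mathcal F$. This identity extends to all fields. Indeed, for $\varphi=\psi h_i$, each side is the integral of $\psi$ against a finite signed Borel measure. The two measures agree on $\cos\ell$ and $\sin\ell$ for every $\ell\in X^*$, so they coincide.

*Upper bound.* If $|\varphi|\le1_\Omega$, then $|P_s\varphi|\le P_s1_\Omega$. Taking the supremum over such fields in (5) gives
$$N(P_su)\le\int_X P_s1_\Omega\,d|Du| .$$
We have $P_s1_\Omega\le1$, and Mehler's formula shows that $P_s1_\Omega(x)\to0$ as $s\downarrow0$ for every $x\notin\overline\Omega$. By (E), Proposition 4 and dominated convergence,
$$N(T_tu)=\lim_{s\downarrow0}N(T_tP_su)\le e^{-t}\limsup_{s\downarrow0}N(P_su)\le e^{-t}|Du|(\overline\Omega).$$

*Lower bound.* For $\varphi\in\mathcal T$, both $\varphi$ and $\operatorname{div}\varphi$ vanish outside $\Omega$. By (B) and density,
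$$\int_\Omega f\operatorname{div}\varphi\,d\gamma=-\int_\Omega\langle\nabla f,\varphi\rangle\,d\gamma\le N(f)\qquad(f\in W).$$
Take $f=T_tu$, let $t\downarrow0$, and take the supremum over $\varphi$. This gives
$$V(u)\le\liminf_{t\downarrow0}N(T_tu), \tag{6}$$
and the argument applies to every $u\in L^2(\Omega)$.

It remains to identify $V(u)$. For a Lipschitz field $\varphi$, the left side of (5) equals $-\int_X P_su\operatorname{div}\varphi\,d\gamma$. Also, $P_s\varphi\to\varphi$ boundedly and at every point. Letting $s\downarrow0$ shows that (1) holds for all Lipschitz fields. Therefore
$$V(u)=\sup_{\varphi\in\mathcal T}\int_\Omega\langle\varphi,dDu\rangle=|Du|(\Omega). \tag{7}$$
For the last equality, apply (D) to the polar decomposition of $Du$ on $\Omega$, and multiply the resulting fields by the cutoffs
$$\eta_k=\min\{1,(kd-1)^+\}\uparrow1_\Omega .$$
Together, (6) and (7) give the lower bound. ∎

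## 4. Proof of Theorem 2

This section is not needed for the theorem of [LMP].

Proposition 4 shows that $e^tN(T_tu)$ is nonincreasing in $t$. Fix $t>0$ and put $S(g)=e^tN(T_tg)$. This is a continuous seminorm on $L^2(\Omega)$, and $S\le N$ on $W$. In view of (6) and (7), it suffices to prove that $S(u)\le V(u)$. Assume $V(u)<\infty$, and extend $u$ by zero outside $\Omega$.

*Step 1: smoothing away from the boundary.* Fix $k$ and put $g_s=P_s(\eta_ku)$. If $\varphi$ is a Lipschitz field with $|\varphi|\le1$, then $-\eta_kP_s\varphi\in\mathcal T$. Hence (2) gives
$$\int_X\big\langle e^s\nabla g_s-P_s(u\nabla\eta_k),\varphi\big\rangle\,d\gamma=-\int_\Omega u\operatorname{div}(\eta_kP_s\varphi)\,d\gamma\le V(u).$$
By (D), the $L^1(X;H)$ norm of $e^s\nabla g_s-P_s(u\nabla\eta_k)$ is at most $V(u)$. As $s\downarrow0$, the term $P_s(u\nabla\eta_k)$ converges in $L^2$ to $u\nabla\eta_k$. This limit vanishes on the open set $\Omega_k=\{d>2/k\}$, where $\eta_k=1$. Thus
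$$\limsup_{s\downarrow0}\int_{\Omega_k}|\nabla g_s|\,d\gamma\le V(u). \tag{8}$$

*Step 2: contracting finitely many coordinates.* Choose a ball $B(a,3r)\subset\Omega$ with $a\in\operatorname{span}\{h_i\}$, and take $n$ so large that $\pi_na=a$. Put $q_n=I-\pi_n$. For $0<\varepsilon<1$, define
$$\zeta_n(x)=\min\{1,(2-\|q_nx\|/r)^+\},\qquad\Psi(x)=(1-\varepsilon)x+\varepsilon(a+q_nx).$$
These maps have three properties.

**(i)** By (A), $\zeta_n\to1$ almost everywhere. Since $\|q_nh\|\le C_0|h|$ on $H$, we have $|\nabla\zeta_n|\le(C_0/r)1_{\{\|q_nx\|\ge r\}}$. Hence $\|\nabla\zeta_n\|_{L^2}\to0$.

**(ii)** If $x\in\Omega$ and $\zeta_n(x)>0$, then $B(a+q_nx,r)\subset\Omega$. By convexity, $B(\Psi(x),\varepsilon r)\subset\Omega$. Thus $\Psi(x)\in\Omega_k$ whenever $k>2/(\varepsilon r)$.

**(iii)** The map $\Psi$ leaves $q_nx$ unchanged and sends $\xi=\pi_nx$ to $y=(1-\varepsilon)\xi+\varepsilon a$. Convexity gives $|y|^2\le|\xi|^2+\varepsilon|a|^2$. The density of $\gamma\circ\Psi^{-1}$ with respect to $\gamma$ is therefore
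$$(1-\varepsilon)^{-n}e^{(|y|^2-|\xi|^2)/2}\le c_\varepsilon:=(1-\varepsilon)^{-n}e^{\varepsilon|a|^2/2}.$$
For fixed $n$, we have $c_\varepsilon\to1$ as $\varepsilon\downarrow0$. Approximation by $\mathcal F$ then shows that $g\circ\Psi\to g$ in $L^2(X)$ for every $g\in L^2(X)$. The linear part $I-\varepsilon\pi_n$ of $\Psi$ is a contraction on $H$. The same approximation thus shows that composition with $\Psi$ preserves $W^{1,2}(X)$, with $|\nabla(g\circ\Psi)|\le|\nabla g|\circ\Psi$.

*Step 3: passing to the limit.* Fix $n$ and $\varepsilon$, and choose $k>2/(\varepsilon r)$ in Step 1. Put $f_s=\zeta_n\,(g_s\circ\Psi)\in W^{1,2}(X)$. The product rule, (ii) and (iii) give
$$S(f_s)\le N(f_s)\le c_\varepsilon\int_{\Omega_k}|\nabla g_s|\,d\gamma+c_\varepsilon^{1/2}\|\nabla\zeta_n\|_{L^2}\|u\|_{L^2}.$$
Again by (ii) and (iii), $f_s\to\zeta_n\,(u\circ\Psi)$ in $L^2(\Omega)$ as $s\downarrow0$. Use (8), and then let $\varepsilon\downarrow0$, to obtain
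$$S(\zeta_nu)\le V(u)+\|\nabla\zeta_n\|_{L^2}\|u\|_{L^2}.$$
Finally, let $n\to\infty$. By (i), $S(u)\le V(u)$. ∎
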